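# Cubic $q$-products. Irrationality with one exception

Claude

*Autonomous unpublished manuscript*

### Introduction

Let $q$ be an integer with $|q|\ge2$, and let $P\in\mathbb Q[z]$ be a nonconstant polynomial with $P(0)=1$. We study the arithmetic nature of the product
$$\Pi=\prod_{n\ge1}P(q^{-n}),$$
assuming that none of its factors vanishes. Its irrationality goes back to Lototsky (1943) when $P$ has degree one. In degree three the corresponding statement is false, because of Euler's identity
$$\prod_{n\ge1}(1+q^{-n})(1-q^{1-2n})=1 .$$

We prove that this is the only obstruction: *if $\deg P\le 3$, then $\Pi$ is irrational, unless it is Euler's product up to finitely many factors.* More generally, we determine all linear relations between $1$, $1/\Pi$ and the $q$-series attached to $P$, over any number field.

The exception shows that no estimate depending only on the degree of $P$ can yield a contradiction. Our argument instead turns the rationality of $\Pi$ into an identity between functions. It rests on a theorem of Pólya type, in which no functional equation is assumed. A meromorphic function whose Taylor coefficients at $0$ and values at the points $q^{-k}$ have small enough denominators must be a combination of certain explicit functions. Counting poles then singles out Euler's product.

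The exceptional case is itself of interest, since it gives the linear independence of the values of two of Ramanujan's mock theta functions. We end with an application to products of matrices. Products of degree four or more remain beyond the method.

### Plan

1. On Euler's identity
2. Meromorphic functions with arithmetic values on a geometric progression
3. Values of $q$-products of degree $\le 3$
4. Values of matrix products

# 1. On Euler's identity

1.1. Throughout, $K$ is a number field and $q\in K^*$ is not a root of unity. By Kronecker's theorem, the set $\mathcal V$ of places $v$ of $K$ with $|q|_v>1$ is nonempty. For $v\in\mathcal V$, we embed $\overline K$ in the completion $\mathbb C_v$ of an algebraic closure of $K_v$. We put $p=1/q$ and
$$(x)_n=\prod_{j=0}^{n-1}(1-xp^j),\qquad [n]!=\prod_{j=1}^n(q^j-1),$$
so that $(p)_n=q^{-n(n+1)/2}[n]!$. A *ray* is a coset of $q^{\mathbb Z}$ in $\mathbb C_v^*$.

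1.2. Let $\delta$ be a square root of $q$. We call $P\in K[z]$ *Eulerian* if
$$P(z)=(1+q^az)(1-\delta q^bz)(1+\delta q^cz),\qquad a,b,c\in\mathbb Z .$$
If $\delta\notin K$, this forces $b=c$, so that $P=(1+q^az)(1-q^{2b+1}z^2)$.

For $a=b=c=0$ we have
$$\prod_{j=1}^nP(p^j)=\frac{(p)_{2n}}{(p)_n}=(p^{n+1})_n,\tag{1.1}$$
which tends to $1$ at every $v\in\mathcal V$. This is Euler's identity. Changing $a,b,c$ inserts or removes finitely many nonzero factors. Hence, for any Eulerian $P$, the product $\prod_{n\geq1} P(p^n)$ is an element of $K^*$ independent of $v\in\mathcal V$.

1.3. Euler's product belongs to a one-parameter family. For $v\in\mathcal V$ and $\lambda\in\mathbb C_v^*$, consider the meromorphic functions of $z$
$$\Psi(z,\lambda)=\frac{(\lambda z)_\infty}{(\lambda z^2)_\infty},\qquad \Psi_j(z,\lambda)=\Bigl(\lambda\frac{\partial}{\partial\lambda}\Bigr)^j\Psi(z,\lambda).$$
They satisfy
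$$\Psi(z,p\lambda)=\frac{1-\lambda z^2}{1-\lambda z}\,\Psi(z,\lambda),\qquad
\Psi(pz,\lambda)=\frac{(1-\lambda z^2)(1-p\lambda z^2)}{1-\lambda z}\,\Psi(z,\lambda).\tag{1.2}$$

Put
$$\Omega_n(z)=z^n\prod_{k=0}^{n-1}(z-p^k)=z^{2n}(1/z)_n .$$
The $q$-binomial theorem [GR, 1.3] states that $\sum_n (a)_nx^n/(p)_n=(ax)_\infty/(x)_\infty$ for $|x|_v<1$. Taking $a=1/z$ and $x=\lambda z^2$ gives
$$\Psi_j(z,\lambda)=\sum_{n\ge0}n^j\lambda^n\,\frac{\Omega_n(z)}{(p)_n},\tag{1.3}$$
uniformly near $z=0$. Since $z^n$ divides $\Omega_n$, this is also an identity of formal power series in $z$.

# 2. Meromorphic functions with arithmetic values on a geometric progression

2.1. We call a sequence $(x_n)$ in $K$ *moderate* if there are constants $C_w\ge1$, indexed by the places $w\notin\mathcal V$ and almost all equal to $1$, such that $|x_n|_w\le C_w^{\,n+1}$ for all $n$.

Let $(g_m)$ and $(\gamma_k)$ be sequences in $K$ satisfying the following conditions.

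(**T**): The sequence $[m]!\,g_m$ is moderate.

(**V**): The sequence $q^{3k(k+1)/2}\gamma_k$ is moderate.

(**M**): For every $v\in\mathcal V$ there is a meromorphic function $G_v$ on $\mathbb C_v$, holomorphic at $0$ and at the points $p^k$ $(k\ge0)$, with Taylor series $\sum g_mz^m$ at $0$ and with $G_v(p^k)=\gamma_k$.

THEOREM 2.1.1. *Under these conditions, each $G_v$ is a finite sum*
$$G_v(z)=A(z)+\sum_{\lambda\in\Lambda}\ \sum_{j=0}^{J_\lambda}\rho_{\lambda,j}(z)\,\Psi_j(z,\lambda),\tag{2.1}$$
*where $A\in\overline K[z]$, $\rho_{\lambda,j}\in\overline K(z)$, and the elements of $\Lambda\subset\overline K^*$ are distinct modulo $q^{\mathbb Z}$.*

*Proof.* We interpolate $G_v$ at the nodes $0,\,1,\,0,\,p,\,0,\,p^2,\dots$, in this order. For $n\ge0$ and $\varepsilon\in\{0,1\}$, put
$$W_{n,\varepsilon}(z)=z^{n+1}\prod_{k=0}^{n+\varepsilon-1}(z-p^k),\qquad
u_{n,\varepsilon}=(p)_n\sum_{W_{n,\varepsilon}(\zeta)=0}\operatorname*{Res}_{z=\zeta}\frac{G_v(z)}{W_{n,\varepsilon}(z)} .$$
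The sum of residues is the divided difference of $G_v$ at the first $2n+1+\varepsilon$ nodes. It involves only the $g_m$ and the $\gamma_k$, so $u_{n,\varepsilon}$ lies in $K$ and does not depend on $v$.

The Newton polynomial of $G_v$ at the first $2n$ nodes agrees with $G_v$ modulo $z^n$. Therefore
$$\sum_{m\ge0}g_mz^m=\sum_{n\ge0}(u_{n,0}+u_{n,1}z)\,\frac{\Omega_n(z)}{(p)_n}\qquad\text{in }K[[z]].\tag{2.2}$$
We shall show that the two series $U_\varepsilon(x)=\sum_n u_{n,\varepsilon}x^n$ are rational.

LEMMA 2.1.2. *The sequences $(u_{n,0})$ and $(u_{n,1})$ are moderate.*

Put $N=n+\varepsilon$, and let $h_j$ be the complete symmetric polynomial of degree $j$. The residue of $G_v/W_{n,\varepsilon}$ at $0$ is
$$(-1)^Nq^{N(N-1)/2}\sum_{m=0}^ng_m\,h_{n-m}(1,q,\dots,q^{N-1}).$$
For $j\neq k$ we have $p^k-p^j=\pm q^{-\max(j,k)}(q^{|j-k|}-1)$. So the residue at $p^k$, for $0\le k<N$, is
$$\pm\,\frac{q^{N(N-1)/2+k(n+1)+k(k-1)/2}}{[k]!\,[N-1-k]!}\,\gamma_k .$$

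Now observe that
$$k(n+1)+\frac{k(k-1)}2-\frac{3k(k+1)}2=k(n-k-1)\ge-n\qquad(0\le k\le n).\tag{2.3}$$
Multiplying the residues by $(p)_n$, we obtain
$$\begin{aligned}q^{(1-\varepsilon)n}u_{n,\varepsilon}={}&(-1)^N\sum_{m=0}^n\frac{[n]!}{[m]!}\,h_{n-m}(1,q,\dots,q^{N-1})\cdot[m]!\,g_m\\
&+\sum_{k=0}^{N-1}\pm\, q^{k(n-k-1)}\,\frac{[n]!}{[k]!\,[N-1-k]!}\cdot q^{3k(k+1)/2}\gamma_k .\end{aligned}$$

The quotient in the second line is a Gaussian binomial coefficient, multiplied by $q^n-1$ when $\varepsilon=0$. Like $[n]!/[m]!$ and $h_{n-m}(1,\dots,q^{N-1})$, it is a polynomial in $q$ with integer coefficients whose absolute values sum to at most $4^n$.

For $w\notin\mathcal V$ we have $|q|_w\le1$. These three polynomials are therefore bounded at $w$ by $4^n$, and by $1$ if $w$ is finite. The remaining powers of $q$ contribute at most $|q|_w^{-2n}$, which equals $1$ for almost all $w$. The lemma now follows from (**T**) and (**V**).

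LEMMA 2.1.3. *For every $v\in\mathcal V$, the series $U_\varepsilon$ converges near $0$ and extends to a meromorphic function on $\mathbb C_v$.*

Fix $R>1$. Write $G_v$ as the sum of its principal parts at the finitely many poles in $|z|_v\le R$ and of a series $\sum a_mz^m$ with $|a_m|_v=O(R^{-m})$. The numbers $u_{n,\varepsilon}$ depend linearly on $G_v$, so we may treat these pieces separately.

The divided difference of $z^m$ at the zeros of $W_{n,\varepsilon}$ is $h_{m-2n-\varepsilon}(1,p,\dots,p^{N-1})$, and it vanishes for $m<2n+\varepsilon$. It is bounded in absolute value by $\prod_{j\ge1}(1-|p|_v^j)^{-1}$, independently of $m$ and $n$. Hence $\sum a_mz^m$ contributes $O(R^{-2n})$ to $u_{n,\varepsilon}$. Its contribution to $U_\varepsilon$ is holomorphic in $|x|_v<R^2$.

Let $\omega$ be a pole of $G_v$. By (**M**), it differs from $0$ and from all the $p^k$. The function $1/(\omega-z)$ contributes to $u_{n,\varepsilon}$ the quantity
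$$\frac{(p)_n}{W_{n,\varepsilon}(\omega)}=\omega^{-2n}\,\varphi(p^n,\omega),\qquad
\varphi(t,\omega)=\omega^{-1-\varepsilon}\,\frac{(p)_\infty\,(p^\varepsilon t/\omega)_\infty}{(1/\omega)_\infty\,(pt)_\infty}.$$
Poles of higher order are obtained by differentiating in $\omega$. Thus each principal part contributes a finite sum of terms $n^i\omega^{-2n}f(p^n)$, with $f$ holomorphic in $|t|_v<|q|_v$.

For any $J$, write $f$ as a polynomial of degree less than $J$ plus $O(t^J)$. This splits $\sum_nn^i\omega^{-2n}f(p^n)x^n$ into a rational function and a series convergent in $|x|_v<|\omega^2q^J|_v$. Since $J$ and $R$ are arbitrary, the lemma follows.

We now use the Borel–Dwork criterion [Am, 5.3] in the following form:

*Let $U\in K[[x]]$ have $w$-integral coefficients for all $w$ outside a finite set of places, and a nonzero radius of convergence at every place. If, at one place $v$, it extends meromorphically to discs of $\mathbb C_v$ of arbitrarily large radius, then $U\in K(x)$.*

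By the two lemmas, $U_0$ and $U_1$ are rational. For large $n$, each $u_{n,\varepsilon}$ is therefore a fixed linear combination over $\overline K$ of terms $n^j\lambda^n$, with $\lambda\in\overline K^*$.

Substitute this into (2.2) and use (1.3). It follows that $G_v$ is a polynomial plus a finite sum of functions $(\alpha+\beta z)\Psi_j(z,\lambda)$. The equality holds for the Taylor series at $0$, hence for the meromorphic functions. Finally, the first relation in (1.2) and Leibniz's rule allow us to replace each $\lambda$ by any chosen representative of its class modulo $q^{\mathbb Z}$. This gives (2.1). Q.E.D.

*Remarks* 2.2. i) The exponent in (**V**) is the one that the functions $\Psi$ themselves require. For $\lambda\notin q^{\mathbb Z}$ we have $\Psi(p^k,\lambda)=(\lambda p^k)_k$, a polynomial in $p$ of degree $k(3k-1)/2$.

ii) The use of Newton series to classify functions with integer values goes back to Pólya [P] and, for geometric progressions, to Gelfond [G]. Their theorems concern entire functions of restricted growth. In 2.1.1 there is no growth condition.

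iii) The use of a rationality criterion to prove the irrationality of values of $q$-series is due to Bézivin [Bé]. The formulation over a number field, with a hypothesis at every place of $\mathcal V$, follows André [An, §4]. Those papers apply the criterion to normalized remainders of a power series. Here it is applied to the Newton coefficients in (2.2).

# 3. Values of $q$-products of degree $\le3$

3.1. Let $P\in K[z]$ have degree $r\in\{1,2,3\}$. Assume that $P(0)=1$ and that $P(q^{-n})\ne0$ for all $n\ge1$. At each $v\in\mathcal V$ we may form
$$\Pi=\prod_{n\ge1}P(q^{-n}),\qquad S_j=\sum_{n\ge1}\frac{q^{-jn}}{P(q^{-1})\cdots P(q^{-n})}\quad(j\ge1).$$
For $j\ge r$, telescoping expresses $S_j$ linearly in terms of $1,\ 1/\Pi,\ S_1,\dots,S_{r-1}$. It therefore suffices to consider these $r+1$ numbers.

THEOREM 3.1.1. *Let $b_0,\dots,b_{r-1},\xi\in K$, and suppose that*
$$\frac{b_0}{\Pi}+b_1S_1+\dots+b_{r-1}S_{r-1}=\xi$$
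*at every place $v\in\mathcal V$. Then $b_1=\dots=b_{r-1}=0$. If $P$ is not Eulerian, then also $b_0=\xi=0$.*

*Proof.* Put $Q(z)=b_1z+\dots+b_{r-1}z^{r-1}$. For $v\in\mathcal V$, define
$$F(z)=\prod_{n\ge1}P(p^nz),\qquad G_v(z)=\frac1{F(z)}\Bigl(b_0+\sum_{n\ge1}Q(p^nz)F(p^nz)\Bigr).$$
Both $F$ and $FG_v$ are entire, and $F$ does not vanish at $0$ or at any $p^k$ with $k\geq 0$. We have $G_v(0)=b_0$ and $G_v(1)=\xi$. Since $F(qz)=P(z)F(z)$, we also have
$$P(z)\,G_v(qz)=G_v(z)+Q(z).\tag{3.1}$$

LEMMA 3.1.2. *The functions $G_v$ satisfy* (**T**), (**V**) *and* (**M**).

Write $P=\sum P_iz^i$ and $Q=\sum Q_iz^i$. For $m,k\ge1$, equation (3.1) gives
$$(q^m-1)g_m=Q_m-\sum_{i=1}^{\min(r,m)}P_i\,q^{m-i}g_{m-i},\qquad \gamma_k=P(p^k)\gamma_{k-1}-Q(p^k).$$
As $g_0=b_0$ and $\gamma_0=\xi$, both sequences lie in $K$ and are independent of $v$. This proves (**M**).

Put $\tilde g_m=[m]!\,g_m$ and $\tilde\gamma_k=q^{3k(k+1)/2}\gamma_k$. For $m\ge r$ and $k\geq1$, the recurrences become
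$$\tilde g_m=-\sum_{i=1}^rP_i\,q^{m-i}\frac{[m-1]!}{[m-i]!}\,\tilde g_{m-i},\qquad
\tilde\gamma_k=q^{3k}P(p^k)\,\tilde\gamma_{k-1}-q^{3k(k+1)/2}Q(p^k).$$
Since $r\le3$, the factors $q^{3k}$ and $q^{3k(k+1)/2}$ absorb all the powers of $p$. The coefficients of both recurrences are therefore bounded at each $w\notin\mathcal V$, and integral at almost all $w$. This proves (**T**) and (**V**).

Fix $v\in\mathcal V$ and write $G_v$ in the form (2.1), with $\rho_{\lambda,J_\lambda}\ne0$ for each $\lambda\in\Lambda$. We represent the class $q^{\mathbb Z}$ by $\lambda=1$.

LEMMA 3.1.3. *Either $\Lambda$ is empty, or $\Lambda=\{1\}$, $J_1=0$ and $P$ is Eulerian.*

Since $FG_v$ is entire, the order of a pole of $G_v$ at $\omega$ is at most the number of roots of $P$ on the ray $\omega q^{\mathbb Z}$, counted with multiplicity.

Let $\lambda\in\Lambda$. The set $\{\omega:\lambda\omega^2\in q^{\mathbb Z}\}$ consists of four rays, which are distinct because $q$ is not a root of unity. The zeros of $(\lambda z)_\infty$ lie on the ray $\lambda^{-1}q^{\mathbb Z}$. This is one of the four only if $\lambda=1$.

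Take $\omega$ of large absolute value on one of the four rays, other than $\lambda^{-1}q^{\mathbb Z}$. Then $\lambda\omega^2=q^i$ with $i\ge0$. Near $(z,\mu)=(\omega,\lambda)$, the function $\Psi(z,\mu)$ is the product of $(1-p^i\mu z^2)^{-1}$ and a holomorphic function without zeros. Hence $\Psi_j(z,\lambda)$ has a pole of exact order $j+1$ at $\omega$.

The terms of (2.1) belonging to other elements of $\Lambda$ are holomorphic at $\omega$. The nonzero rational coefficients have neither a zero nor a pole there. So $G_v$ has a pole of order $J_\lambda+1$ at $\omega$.

If $\lambda\ne1$, then $P$ has roots on four distinct rays, which is impossible. If $\lambda=1$, then $P$ has at least $J_1+1$ roots on each of the three rays $-q^{\mathbb Z}$, $\delta q^{\mathbb Z}$ and $-\delta q^{\mathbb Z}$. Thus $J_1=0$ and $P$ is Eulerian, which proves the lemma.

In both cases $G_v=A+\rho\,\Psi(z,1)$, with $A$ a polynomial and $\rho$ rational. Moreover $\rho=0$ unless $P$ is Eulerian.

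Substitute this into (3.1). By (1.2), the polynomial $P(z)A(qz)-A(z)-Q(z)$ equals a rational function times $\Psi(z,1)$. Since $\Psi(z,1)$ has infinitely many poles, we get
$$P(z)A(qz)=A(z)+Q(z).$$
As $\deg Q<r$ and $r\ge1$, comparing degrees gives $A=0$, and then $Q=0$. If $P$ is not Eulerian, it follows that $G_v=0$, whence $b_0=\xi=0$. Q.E.D.

3.2. *Application: the irrationality of $\Pi$.* The hypothesis of 3.1.1 is a single equality when $\mathcal V$ has one element. This happens in each of the following cases:

i) $K$ is $\mathbb Q$ or an imaginary quadratic field, and $q$ is an integer of $K$ with $|q|>1$;

ii) $q$ is a Pisot or Salem number, and $K=\mathbb Q(q)$;

iii) $K=\mathbb Q$ and $1/q$ is a positive power of a prime $\ell$, the values being taken in $\mathbb Q_\ell$.

Together with 1.2, the theorem gives:

COROLLARY 3.2.1. *In each of these cases, $\Pi$ belongs to $K$ if and only if $P$ is Eulerian. If $P$ is not Eulerian, the numbers $1,\ 1/\Pi,\ S_1,\dots,S_{r-1}$ are linearly independent over $K$.*

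For instance, $\prod_{n\ge1}(1+2^{-n}+8^{-n})$ is irrational.

The corollary can also be stated in terms of the $q$-exponential $E_q(z)=\prod_{n\ge1}(1+zq^{-n})$. Let $q$ be a rational integer with $|q|\ge2$, and let $\alpha,\beta,\gamma\in\mathbb Q^*$. Then $E_q(\alpha)E_q(\beta)E_q(\gamma)$ is zero or irrational, unless $q$ is a square and the classes of $\alpha,\beta,\gamma$ modulo $q^{\mathbb Z}$ are those of $1,\sqrt q,-\sqrt q$ in some order. In particular, $E_q(\alpha)^3$ is always zero or irrational.

3.3. *Application: two mock theta functions.* Among Ramanujan's mock theta functions of order five are
$$\chi_0(x)=\sum_{n\ge0}\frac{x^n}{(1-x^{n+1})\cdots(1-x^{2n})},\qquad
\chi_1(x)=\sum_{n\ge0}\frac{x^n}{(1-x^{n+1})\cdots(1-x^{2n+1})}.$$

COROLLARY 3.3.1. *In each of the cases of* 3.2, *the numbers $1,\ \chi_0(1/q),\ \chi_1(1/q)$ are linearly independent over $K$.*

Take $P=(1+z)(1-qz^2)$. By (1.1), we have $\chi_0(p)=1+S_1$. For $n\geq1$ we have
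$$\frac{(p)_{n-1}}{(p)_{2n-1}}=(1+p^n)\frac{(p)_n}{(p)_{2n}},$$
so that $p\,\chi_1(p)=S_1+S_2$. Now apply 3.1.1 with $b_0=0$.

*Remarks* 3.4. i) In degree one, the irrationality of $\Pi$ is Lototsky's theorem [L]. Quantitative forms are given in [BV]. Krattenthaler, Rochev, Väänänen and Zudilin [KRVZ] proved that these values are not quadratic either. Quadratic products were studied by Zhou and Lubinsky [ZL] using Padé approximation; see also the surveys [Bu] and [V]. The point of 3.2.1 is degree three.

ii) Certain cubic products were accessible through special identities. For $P=(1-z)(1+\alpha z)(1+qz/\alpha)$, Jacobi's triple product turns $\Pi$ into a theta value, and such values are the subject of Tschakaloff's work [T]. Products that are modular in $q$ fall under Nesterenko's theorem [N]. We know of no earlier result that decides the question for an arbitrary cubic.

iii) For $P$ of degree $r\ge4$, the exponent in (2.3) becomes $k(n-k-1)-(r-3)k(k+1)/2$. This is negative of order $n^2$ when $k$ is close to $n$, so the proof of 2.1.2 fails. We make no claim in these degrees. A classification there would have to allow for further identities, such as
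$$\prod_{n\ge1}(1+q^{-n}+q^{-2n})(1-q^{1-3n})(1-q^{2-3n})=1 .$$

# 4. Values of matrix products

4.1. Since 2.1.1 assumes no functional equation, it also applies to systems. Let $B$ be a $d\times d$ matrix whose entries are polynomials in $K[z]$ of degree at most $3$. Assume that $B(0)=I$ and that $\det B(q^{-n})\ne0$ for all $n\ge1$. For $v\in\mathcal V$, put
$$M(z)=\lim_{n\to\infty}B(p^nz)\cdots B(p^2z)B(pz).$$

THEOREM 4.1.1. *Suppose that $d\ge2$ and that the system $Y(z)=B(z)Y(qz)$ is irreducible over $\overline K(z)$. If $\xi,\eta\in K^d$ satisfy $M(1)\xi=\eta$ at every $v\in\mathcal V$, then $\xi=\eta=0$.*

*Proof.* The matrix $M$ is entire, is invertible at $0$ and at every $p^k$ with $k\ge0$, and satisfies $M(qz)=M(z)B(z)$. Thus $Y=M^{-1}\eta$ is a meromorphic solution of the system, with $Y(0)=\eta$ and $Y(1)=\xi$.

The recurrences in 3.1.2 hold with $B$ in place of $P$ and with $Q=0$. Each component of $Y$ therefore satisfies (**T**), (**V**) and (**M**), and so has the form (2.1).

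Consider the $\overline K(z)$-space spanned by $1$ and by the functions $\Psi_j(z,\lambda)$, for the finitely many $\lambda$ that occur and all $j$ up to the largest order that occurs. By (1.2), this space has a complete flag stable under $z\mapsto qz$. Its irreducible difference submodules therefore have dimension one.

If $Y\ne0$, the irreducibility of the system implies that its components span an irreducible submodule of dimension $d\geq2$. This is impossible, so $Y=0$. Q.E.D.
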